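# A short proof of full delocalization for the quantum cat map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that eigenfunctions and $o(1/\log N)$-quasimodes of a quantized hyperbolic automorphism of $\mathbb T^2$ have mass bounded below on every nonempty open set. The known proofs use the fractal uncertainty principle and an anisotropic pseudodifferential calculus. We give a short, self-contained proof that uses neither. It consists of one compactness argument and a special case of Beurling's gap theorem, which we prove in half a page. It also gives a stronger statement: every state can be observed from a bounded number of times.

## 1. Introduction

### Setting

Write $e(t)=e^{2\pi it}$ and $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. For $b\in C^\infty(\mathbb T^2)$ write
$$b(x)=\sum_{k\in\mathbb Z^2}\hat b(k)\,e(k\cdot x),\qquad \|b\|_A=\sum_k|\hat b(k)|.$$
Let $\mathcal H_N$ be the space of functions on $\mathbb Z/N\mathbb Z$, with $\langle u,u'\rangle=\frac1N\sum_q u(q)\overline{u'(q)}$. The Weyl quantization on $\mathcal H_N$ is
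$$\operatorname{Op}(b)=\sum_k\hat b(k)\,T_k,\qquad (T_ku)(q)=e\Big(\frac{k_1(q+k_2/2)}{N}\Big)\,u(q+k_2).$$

Fix a hyperbolic matrix $\gamma\in \mathrm{SL}_2(\mathbb Z)$, with eigenvalues $\lambda,\lambda^{-1}$ and $|\lambda|>1$. All constants may depend on $\gamma$. A *quantum cat map* is a unitary operator $M=M_N$ on $\mathcal H_N$ satisfying the exact Egorov relation
$$M^{-1}\operatorname{Op}(b)\,M=\operatorname{Op}(b\circ\gamma).\tag{1}$$
The Hannay–Berry operators [HB] studied in [S], where $\gamma\in\tilde\Gamma(2)$, satisfy (1) for every $N$. We use nothing else about them.

Our goal is the main theorem of [S].

**Theorem A (Schwartz).** *Let $0\not\equiv a\in C^\infty(\mathbb T^2)$. There are constants $C_1,C_2,N_0$ such that for all $N\ge N_0$ and all $u\in\mathcal H_N$,*
$$\|u\|\le C_1\|\operatorname{Op}(a)u\|+C_2\log N\,\min_{|z|=1}\|(M-z)u\|.$$

### Previous work

Bonechi and De Bièvre [BDB] bounded the mass that a semiclassical measure of $M$ can put on periodic orbits, and Faure and Nonnenmacher [FN] found the sharp bound. Schwartz proved Theorem A, and hence that every semiclassical measure has full support, by adapting the work of Dyatlov and Jin [DJ] on hyperbolic surfaces. Dyatlov and Jézéquel [DJé] and Kim [K] extended the method to higher dimensions.

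To my knowledge, all existing proofs of Theorem A follow this method, which has four parts:

1. a calculus of $N$-dependent anisotropic symbols, to handle products of about $\log N$ operators;
2. a division of these products into controlled and uncontrolled words, with a counting argument;
3. a reduction to a problem about porous subsets of $\mathbb R$, by almost orthogonality;
4. the fractal uncertainty principle of Bourgain and Dyatlov [BD].

The last part rests in turn on a Beurling–Malliavin multiplier theorem, quantitative unique continuation, and an induction on scales. The later treatments [JZ, JM, C] also use a multiplier theorem.

### What is new

The proof below uses none of these four parts. Apart from basic measure theory and Fourier series, it needs only the mean value inequality for $\log|F|$ with $F$ holomorphic, and the density of irrational lines in $\mathbb T^2$.

It also proves more. Define the Ehrenfest time
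$$n=n(N)=\Big\lfloor\frac{\log N}{\log|\lambda|}\Big\rfloor .$$

**Theorem B.** *Let $0\not\equiv a\in C^\infty(\mathbb T^2)$. There is an integer $m\ge1$ such that for all $N\ge m$ and all $u\in\mathcal H_N$,*
$$\|u\|\le m\max_{j\in\{0,1,\dots,m\}\cup\{n\}}\|\operatorname{Op}(a)M^ju\|.$$

The earlier arguments observe $u$ at about $\log N$ times. Here the number of times is bounded, and only one of them depends on $N$. I am not aware of this statement in the literature.

**Proof that Theorem B implies Theorem A.** For $|z|=1$ and $j\ge0$, telescoping gives $\|M^ju-z^ju\|\le j\|(M-z)u\|$. Since the $T_k$ are unitary, $\|\operatorname{Op}(a)\|\le\|a\|_A$. Hence
$$\|\operatorname{Op}(a)M^ju\|\le\|\operatorname{Op}(a)u\|+j\,\|a\|_A\|(M-z)u\|.$$
For large $N$, every time $j$ in Theorem B is at most $\log N/\log|\lambda|$. So Theorem A holds with $C_1=m$ and $C_2=m\|a\|_A/\log|\lambda|$. ∎

### The idea and its sources

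At the Ehrenfest time, the operators $W_k=M^{-n}T_kM^n$ act as translations of macroscopic length along the stable direction of $\gamma$. I take this observation from [FN, proof of Proposition 3.1], a proposition due to [BDB]. There it is applied to the numbers $\langle W_ku,u\rangle$, for states $u$ concentrated on finitely many points.

The new step is to localize these numbers at a single point of the torus, by taking densities with respect to the semiclassical measure. A sequence violating Theorem B then produces a nonzero exponential sum in one variable that vanishes on an interval and has long gaps in its frequencies. Beurling's gap theorem says that no such sum exists.

Proving observability by contradiction with limit measures is standard in control theory; see [L]. The gaps come from the same dynamical mechanism as the porosity in [DJ, S]. A kinship between the sparsity conditions behind [BD] and Beurling's theorem is noted in [JM].

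## 2. A gap lemma

The following is a special case of Beurling's gap theorem ([Be]; see [Ko, Chapter VII]). We prove it by the classical method of the Cauchy transform.

**Lemma.** *Let $(\xi_k)$ be a countable family of distinct real numbers, and let $\alpha_k\in\mathbb C$ satisfy $\sum|\alpha_k|<\infty$. Suppose that, for some $\tau>0$ and $0<\delta<\frac13$:*

*(i) $f(t):=\sum_k\alpha_ke^{-it\xi_k}$ vanishes for $0\le t\le\tau$;*

*(ii) there are arbitrarily large $R$ such that $\alpha_k=0$ whenever $|\xi_k-R|\le3\delta R$.*

*Then $\alpha_k=0$ for all $k$.*

**Proof.** We may assume $\sum|\alpha_k|\le1$. Let $S$ be the closure of $\{\xi_k:\alpha_k\ne0\}$. The function
$$F(z)=\sum_{k:\ \alpha_k\neq0}\frac{\alpha_k}{z-\xi_k}$$
is holomorphic on $\mathbb C\setminus S$, and $|F(z)|\le1/\operatorname{dist}(z,S)$. For $\operatorname{Im}z>0$ we have $F(z)=-i\int_0^\infty e^{itz}f(t)\,dt$. By (i) and $|f|\le1$,
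$$|F(z)|\le e^{-\tau\operatorname{Im}z}\qquad\text{for }\operatorname{Im}z\ge1.\tag{2}$$

Take $R\ge1/\delta$ as in (ii), and a real number $s$ with $|s-R|\le\delta R$. The closed disc with centre $s+i$ and radius $\delta R$ is at distance at least $\delta R\ge1$ from $S$, so $|F|\le1$ on it. On the top third of its boundary circle, $\operatorname{Im}z\ge1+\delta R/2$, so $|F|\le e^{-\tau\delta R/2}$ there by (2). The mean value inequality for $\log|F|$ gives
$$\log|F(s+i)|\le-\tau\delta R/6 .$$
Since $1+s^2\le2R^2$ for these $s$,
$$\int_{|s-R|\le\delta R}\frac{\log|F(s+i)|}{1+s^2}\,ds\le-\frac{\tau\delta^2}{6}.$$
There are infinitely many disjoint such intervals, and the integrand is nonpositive on $\mathbb R$ by (2). Therefore
$$\int_{\mathbb R}\frac{\log|F(s+i)|}{1+s^2}\,ds=-\infty .$$

The function $F(\cdot+i)$ is bounded and holomorphic on the closed upper half-plane. The mean value inequality, carried from the disc to the half-plane by a Möbius map (see [Ko, Chapter III]), gives
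$$\log|F(z+i)|\le\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}z}{|s-z|^2}\log|F(s+i)|\,ds=-\infty\qquad(\operatorname{Im}z>0).$$
So $F$ vanishes for $\operatorname{Im}z>1$, and hence for $\operatorname{Im}z>0$. By dominated convergence, $\alpha_k=\lim_{\varepsilon\downarrow0}i\varepsilon F(\xi_k+i\varepsilon)=0$. ∎

## 3. Proof of Theorem B

### Preliminaries

Put $Jk=(k_2,-k_1)$. Directly from the definition,
$$T_k^*=T_{-k},\qquad T_kT_l=e\Big(\frac{l\cdot Jk}{2N}\Big)T_{k+l}.\tag{3}$$
Summing Fourier series, we get for fixed $b,b'\in C^\infty(\mathbb T^2)$:
$$\|\operatorname{Op}(b)\|\le\|b\|_A,\qquad \operatorname{Op}(b)^*=\operatorname{Op}(\bar b),\qquad \lim_{N\to\infty}\|\operatorname{Op}(b)\operatorname{Op}(b')-\operatorname{Op}(bb')\|=0.\tag{4}$$
Indeed, the last norm is at most $\sum_{k,l}|\hat b(k)\hat b'(l)|\,|e(l\cdot Jk/2N)-1|$.

Relation (3) also gives $\operatorname{Op}(b)T_k=T_k\operatorname{Op}\big(b(\cdot-Jk/N)\big)$. By (1), the unitary operators $W_k=M^{-n}T_kM^n$ therefore satisfy
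$$\operatorname{Op}(b)\,W_k=W_k\operatorname{Op}\big(b(\cdot-\gamma^{-n}Jk/N)\big).\tag{5}$$

The eigenvalues of $\gamma$ are irrational, because a rational root of $X^2-(\operatorname{tr}\gamma)X+1$ must be $\pm1$. So neither eigenline contains a nonzero integer vector. Fix $v\in\mathbb R^2\setminus\{0\}$ with $\gamma v=\lambda^{-1}v$. We use two facts about $\gamma$.

**(G1)** As $j\to\infty$, $\lambda^{-j}\gamma^{-j}$ tends to a projection $\Pi$ onto $\mathbb Rv$ whose kernel contains no nonzero integer vector.

**(G2)** Every half-line $x+(0,\infty)v$ is dense in the torus.

### Step 1. Passing to the limit

Suppose that Theorem B fails for every $m$. Then there are a sequence of values $N\to\infty$ and unit vectors $u=u_N\in\mathcal H_N$ such that
$$\|\operatorname{Op}(a)M^ju\|\to0\ \text{ for each fixed }j\ge0,\qquad\text{and}\qquad\|\operatorname{Op}(a)M^nu\|\to0.\tag{6}$$
All limits below are taken along this sequence. Define the open sets
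$$U=\{a\ne0\},\qquad \Omega=\bigcup_{j\ge0}\gamma^{-j}U .$$

We have $|\lambda|^{-1}\le|\lambda^n/N|\le1$. After passing to a subsequence, $\lambda^n/N\to\kappa\ne0$. By (G1), for each $k\in\mathbb Z^2$,
$$\gamma^{-n}Jk/N\to\kappa\,\Pi Jk=\xi_kv,\qquad\text{where }\xi_k=w\cdot k\tag{7}$$
for a fixed vector $w\in\mathbb R^2$. Again by (G1), the real numbers $\xi_k$ are distinct.

By a diagonal argument we may also assume that $\langle T_lW_ku,u\rangle$ converges for all $k,l\in\mathbb Z^2$. These numbers have modulus at most $1$. By dominated convergence,
$$L_k(b):=\lim\,\langle\operatorname{Op}(b)W_ku,u\rangle$$
exists for every $k$ and every smooth $b$.

Since $W_0=I$, (4) gives $L_0(|b|^2)=\lim\|\operatorname{Op}(b)u\|^2\ge0$. Every strictly positive smooth function is the square of a smooth function, and $L_0(1)=1$. So $L_0$ is a positive functional, given by a probability measure $\mu$, and
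$$\lim\|\operatorname{Op}(b)u\|=\|b\|_{L^2(\mu)}.\tag{8}$$
By (1), (6) and (8), $\|a\circ\gamma^j\|_{L^2(\mu)}=0$ for every $j\ge0$. Hence $\mu(\Omega)=0$.

By Cauchy–Schwarz and (8), $|L_k(b)|\le\lim\|\operatorname{Op}(\bar b)u\|=\|b\|_{L^2(\mu)}$. The Riesz representation theorem in $L^2(\mu)$ gives functions $c_k$ with
$$L_k(b)=\int b\,c_k\,d\mu,\qquad\|c_k\|_{L^2(\mu)}\le1,\qquad c_0=1 .$$

### Step 2. Two properties of the densities

The first property is that, for every $k$,
$$c_k(x)=0\quad\text{for $\mu$-almost every $x$ such that }x+\xi_kv\in\Omega.\tag{9}$$
To see this, let $b\in C_c^\infty(\Omega-\xi_kv)$. Translation is continuous in the norm $\|\cdot\|_A$. So (5), (7) and (8) give
$$|L_k(b)|\le\lim\big\|\operatorname{Op}\big(b(\cdot-\gamma^{-n}Jk/N)\big)u\big\|=\|b(\cdot-\xi_kv)\|_{L^2(\mu)}=0,$$
because $b(\cdot-\xi_kv)$ is supported in $\Omega$. Thus the measure $c_k\mu$ vanishes on the open set $\Omega-\xi_kv$, which is (9).

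The second property is that, for every $g\in C_c^\infty(U)$,
$$\sum_k|\hat g(k)c_k(x)|<\infty\quad\text{and}\quad\sum_k\hat g(k)c_k(x)=0\qquad\text{for $\mu$-almost every }x.\tag{10}$$
The series converges absolutely in $L^1(\mu)$, hence almost everywhere, since $\|c_k\|_{L^1(\mu)}\le1$. The function $g/a$, extended by zero, is smooth. By (4) and (6),
$$\|\operatorname{Op}(g)M^nu\|\le\|g/a\|_A\,\|\operatorname{Op}(a)M^nu\|+o(1)\to0 .$$
Since $\sum_k\hat g(k)W_k=M^{-n}\operatorname{Op}(g)M^n$, dominated convergence gives, for every smooth $b$,
$$\int b\sum_k\hat g(k)c_k\,d\mu=\sum_k\hat g(k)L_k(b)=\lim\,\langle\operatorname{Op}(b)M^{-n}\operatorname{Op}(g)M^nu,u\rangle=0 .$$
This proves (10).

### Step 3. The contradiction

Fix $g\in C_c^\infty(U)$ with $\hat g(0)=1$. Choose $\tau>0$ so small that $g_t=g(\cdot-tw/2\pi)$ is supported in $U$ for $0\le t\le\tau$. The Fourier coefficients of $g_t$ are $\hat g(k)e^{-it\xi_k}$.

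Discarding countably many $\mu$-null sets, choose one point $x$ at which (9) holds for all $k$, and (10) holds for all $g_t$ with $t\in[0,\tau]\cap\mathbb Q$. Put
$$\alpha_k=\hat g(k)\,c_k(x).$$
Then $\sum|\alpha_k|<\infty$ and $\alpha_0=1$. We check the two hypotheses of the Lemma.

*Hypothesis (i).* By (10), $\sum_k\alpha_ke^{-it\xi_k}=0$ for rational $t\in[0,\tau]$. By continuity this holds for all $t\in[0,\tau]$.

*Hypothesis (ii).* Let $x_*$ be a subsequential limit of $\gamma^jx$ as $j\to\infty$ through even integers; for these $j$ we have $\lambda^j>0$. By (G2), there are $s_0>0$ and $0<\delta<\frac13$ such that
$$x_*+Iv\subset U,\qquad\text{where } I=[(1-3\delta)s_0,\ (1+3\delta)s_0].$$
Since $I$ is compact and $U$ is open, infinitely many even $j\ge0$ satisfy
$$\gamma^j(x+\lambda^jIv)=\gamma^jx+Iv\subset U .$$
For these $j$ we have $x+\lambda^jIv\subset\Omega$. By (9), $\alpha_k=0$ whenever $\xi_k\in\lambda^jI$. This is (ii) with $R=\lambda^js_0$.

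The Lemma gives $\alpha_0=0$, a contradiction. This proves Theorem B, and with it Theorem A. ∎

## 4. Consequences and scope

**Delocalization of eigenfunctions.** Theorems 1.1 and 1.2 of [S] follow from Theorem A as in that paper. For large $N$, every normalized eigenvector $\varphi$ of $M$ satisfies $\|\operatorname{Op}(a)\varphi\|\ge1/C_1$.

Given a nonempty open set $V\subset\mathbb T^2$, take $0\not\equiv a\in C_c^\infty(V)$ with $0\le a\le1$. A semiclassical measure $\mu_{\rm sc}$ is a limit of functionals $b\mapsto\langle\operatorname{Op}(b)\varphi_N,\varphi_N\rangle$, with $\varphi_N$ normalized eigenvectors and $N\to\infty$. By (4),
$$\mu_{\rm sc}(V)\ge\int a^2\,d\mu_{\rm sc}=\lim\|\operatorname{Op}(a)\varphi_N\|^2\ge C_1^{-2},$$
and the bound does not depend on $\mu_{\rm sc}$.

Given $0\le\beta_1<\beta_2\le1$, take instead $0\not\equiv a=a(x_1)$ supported in $\beta_1<x_1<\beta_2$, with $0\le a\le1$. Then $\operatorname{Op}(a)$ is multiplication by $a(q/N)$, so for large $N$,
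$$\frac1N\sum_{\beta_1N\le q\le\beta_2N}|\varphi(q)|^2\ge C_1^{-2}.$$

**Higher dimensions.** The proof used only (1), (3), (G1) and (G2). Relation (3) holds for the Weyl quantization on $\mathbb T^{2d}$, with $J$ the standard symplectic matrix. Suppose that $\gamma\in\mathrm{Sp}(2d,\mathbb Z)$ has characteristic polynomial irreducible over $\mathbb Q$, and a simple eigenvalue $\lambda$ whose modulus exceeds that of all the others.

Then $\lambda$ is real and $|\lambda|>1$. Since $\gamma^{-1}$ has the same characteristic polynomial as $\gamma$, the matrices $\lambda^{-j}\gamma^{-j}$ tend to a projection $\Pi$ onto a line $\mathbb Rv$ with $\gamma v=\lambda^{-1}v$. The rational subspaces $\ker\Pi\cap\mathbb Q^{2d}$ and $v^\perp\cap\mathbb Q^{2d}$ are proper, and are invariant under $\gamma$ and $\gamma^{\mathsf T}$ respectively. By irreducibility both are zero. This gives (G1) and, by Kronecker's theorem, (G2). So Theorems A and B hold for such $\gamma$ with the same proof, which recovers [DJé, Theorem 1].

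**Limitations.** The proof is by contradiction, so it gives no numerical values for the constants. It also does not give the power-decay estimate for long operator products in [S, DJé]. That estimate is not needed for Theorem A, but it has other uses, such as the spectral gap for damped cat maps in [DJé].
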